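\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{clm}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[A short proof of a $\mathcal C^{2,\alpha}$ estimate]{A short proof of the $\mathcal C^{2,\alpha}$ estimate for $\mathcal C^{1,\beta}$ solutions of the complex Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the interior $\cC^{2,\alpha}$ estimate of Li, Li and Zhang for $\cC^{1,\beta}$ solutions of $\det(u_{i\bar j})=f$ with $0<f\in\cC^\alpha$. It rests on one maximum principle for the heat flow of $u$, and it covers the whole range $\beta>1-2/n$.
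\end{abstract}

\maketitle

\section{Introduction}

The complex Monge-Amp\`ere equation
\begin{equation}\label{CMA}
\det(u_{i\bar j})=f
\end{equation}
has been central to complex geometry since Yau's solution of the Calabi conjecture \cite{Y}. On domains in $\C^n$, its classical theory goes back to Caffarelli, Kohn, Nirenberg and Spruck \cite{CKNS}, and its weak theory to Bedford and Taylor \cite{BT}.

This note concerns interior regularity when $f$ is positive and only H\"older continuous. Caffarelli's treatment of the real equation \cite{Caf} depends on convexity, and the first results in the complex case assumed a second order bound on $u$. Dinew, Zhang and Zhang \cite{DZZ} assumed a bound on the real Hessian, and Wang \cite{W} showed that a bound on the Laplacian suffices. Together they give the following statement.

\begin{theorem}[\cite{DZZ,W}]\label{thm1}
Let $u$ be a bounded continuous plurisubharmonic weak solution of \eqref{CMA} in a ball $B_r\subset\C^n$, where $0<\lambda\le f\in\cC^\alpha(B_r)$ and $0<\alpha<1$. If $\Delta u\le M$ in the sense of distributions, then $\|u\|_{\cC^{2,\alpha}(B_{r/2})}$ is bounded in terms of $n,\alpha,\lambda,r,M,\sup|u|$ and $\|f\|_{\cC^\alpha(B_r)}$.
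\end{theorem}

Under this hypothesis the equation is already uniformly elliptic, and the appendix recalls how the theorem follows from standard elliptic theory. The difficulty is to obtain the second order bound. Li, Li and Zhang \cite{LLZ} obtained it for $u\in\cC^{1,\beta}$ with
\[
\beta>\beta_0=1-\frac{\alpha}{n(2+\alpha)-1}.
\]
They approximate $u$ by solutions of Dirichlet problems on small balls, control these by the Bedford-Taylor $\cC^{1,1}$ estimate and the Calabi $\cC^3$ estimate, and raise the exponent $\beta$ in several rounds. Recently Deng, Hu, Huang, Liu, Sheng and Zhang \cite{DHH} reached the range $\beta>1-2/n$, which is optimal for $n\ge3$ by an example of B\l ocki \cite{Bl}. For H\"older continuous $f$, their argument raises the exponent above $\beta_0$ and then applies the theorem of \cite{LLZ}. We prove both results by one direct argument.

\begin{theorem}\label{thm2}
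Let $\Omega\subset\C^n$ be a domain, and let $\alpha,\beta\in(0,1)$ with $\beta>1-2/n$. Let $u\in PSH(\Omega)\cap\cC^{1,\beta}(\Omega)$ be a weak solution of \eqref{CMA} with $0<\lambda\le f\in\cC^\alpha(\Omega)$. Then $u$ is of class $\cC^{2,\alpha}$ in $\Omega$. For $\Omega'\Subset\Omega$, the norm $\|u\|_{\cC^{2,\alpha}(\Omega')}$ is bounded in terms of $n,\alpha,\beta,\lambda$, $\|u\|_{\cC^{1,\beta}(\Omega)}$, $\|f\|_{\cC^\alpha(\Omega)}$ and $\dist(\Omega',\partial\Omega)$.
\end{theorem}

Since $\beta_0>\max\{0,1-2/n\}$, this contains Theorems 1.2 and 3.1 of \cite{LLZ}.

Here is the idea of the proof. Let $u_t$ be the heat flow of $u$ and $w_t$ its time average, so that $\Delta w_t=(u_t-u)/t$. We show that an upper bound $m$ for this quotient grows by at most a factor $1+3\delta$ when $t$ is halved, and that the numbers $\delta$ may be taken summable. If it grew faster, a convex combination of $w_t$ and some $u_s$, minus a small quadratic function, would touch $u$ from below. We optimize over $s$ as well as over the point, so the heat equation gives $\Delta u_s\ge(1+\delta)m$ at the contact point, while $\Delta w_t\le m$. The two complex Hessians therefore differ by a definite amount. By the strict concavity of $\log\det$, their combination has determinant larger than $f$, which is impossible.

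The closest earlier argument is that of \cite{DHH}. There too $u$ is touched from below by two of its averages minus a quadratic function, and the averages used there satisfy an analogue of the identity for $\Delta w_t$ (see also \cite{HS}). What we add is the optimization over the heat time, combined with strict concavity. This gives a factor close to $1$ at each scale, and so bounds $\Delta u$ without the theorem of \cite{LLZ}. Optimizing over a smoothing parameter is familiar from the Legendre transforms of Kiselman and Demailly \cite{Ki,De}. A gain in a determinant inequality also absorbs the oscillation of $f$ in the three-point maximum principle of Hung, Liu and Trudinger \cite{HLT}, which gives a Pogorelov estimate for $\cC^2$ solutions with zero boundary values.

\section{Preliminary}

We write $Hv=(v_{i\bar j})$ and $\Delta v=\tr Hv$, which is a quarter of the real Laplacian. Balls $B_r$ are centered at the origin, and weak solutions are understood in the sense of Bedford and Taylor. For a Hermitian matrix $X\ge0$, the arithmetic-geometric mean inequality gives
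\begin{equation}\label{amgm}
(\det X)^{1/n}=\inf\Big\{\tfrac1n\tr(AX):\ A=A^*>0,\ \det A=1\Big\}.
\end{equation}
We need two standard properties of weak solutions.

\begin{proposition}\label{weak}
Let $u$ be a continuous plurisubharmonic weak solution of \eqref{CMA}, with $f$ positive and continuous.
\begin{itemize}
\item[(1)] For every constant Hermitian $A>0$ with $\det A=1$, we have $\frac1n\tr(A\,Hu)\ge f^{1/n}$ in the sense of distributions.
\item[(2)] If $\varphi\in\cC^2$, $u-\varphi$ has a local minimum at $\xi$, and $H\varphi(\xi)>0$, then $\det H\varphi(\xi)\le f(\xi)$.
\end{itemize}
\end{proposition}

\begin{proof}
For standard mollifiers $\rho_\varepsilon$, Theorem 5.7 of \cite{BT} gives $(\det H(u*\rho_\varepsilon))^{1/n}\ge f^{1/n}*\rho_\varepsilon$. Apply \eqref{amgm} and let $\varepsilon\to0$ to get (1).

Suppose that (2) fails, and normalize $\varphi(\xi)=u(\xi)$. For small $r$ and $\varepsilon$, the function $\varphi+\varepsilon(r^2-|z-\xi|^2)$ is plurisubharmonic in $B_r(\xi)$, with determinant larger than $f$. It is at most $u$ on $\partial B_r(\xi)$ and exceeds $u$ at $\xi$. This contradicts the comparison principle \cite[Theorem A]{BT}.
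\end{proof}

The next statement quantifies the strict concavity of $\log\det$. A close relative is \cite[Lemma 3.1]{WWZ}.

\begin{proposition}\label{concave}
Let $0<\delta\le1$, and let $X,Y$ be positive definite Hermitian matrices with $\tr X\ge(1+\delta)\tr Y$. Then
\[
\det\frac{X+\delta Y}{1+\delta}\ \ge\ e^{\delta^3/24}\min\{\det X,\det Y\}.
\]
\end{proposition}

\begin{proof}
Let $x_1\ge\dots\ge x_n>0$ be the eigenvalues of $Y^{-1/2}XY^{-1/2}$. Taking the trace of $X\le x_1Y$ gives $x_1\ge1+\delta$. We have
\[
\log\det\frac{X+\delta Y}{1+\delta}=\frac{\log\det X+\delta\log\det Y}{1+\delta}+\sum_{i=1}^n q(x_i),
\qquad q(x)=\log\frac{x+\delta}{1+\delta}-\frac{\log x}{1+\delta}.
\]
Here $q(1)=0$ and $q'(x)=\frac{\delta(x-1)}{(1+\delta)x(x+\delta)}$. Hence $q\ge0$, and $q(x_1)\ge\int_1^{1+\delta}\frac{\delta(x-1)}{12}\,dx=\frac{\delta^3}{24}$.
\end{proof}

\section{Main theorem and the key lemma}

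By Theorem \ref{thm1}, it is enough to bound the Laplacian.

\begin{theorem}[Main Theorem]\label{mthm}
Let $\alpha,\beta\in(0,1)$ with $\beta>1-2/n$. Let $u\in PSH(B_3)\cap\cC^{1,\beta}(\bar B_3)$ be a weak solution of \eqref{CMA} with $1\le f\in\cC^\alpha(\bar B_3)$. Then $\Delta u\le M$ in $B_{1/2}$ in the sense of distributions, where $M$ depends only on $n,\alpha,\beta$, $\|u\|_{\cC^{1,\beta}(\bar B_3)}$ and $\|f\|_{\cC^\alpha(\bar B_3)}$.
\end{theorem}

To deduce Theorem \ref{thm2}, put $r=\frac14\min\{1,\dist(\Omega',\partial\Omega)\}$. For each $x\in\Omega'$, apply Theorem \ref{mthm} and then Theorem \ref{thm1} to the function $\lambda^{-1/n}r^{-2}u(x+rz)$.

We now define the auxiliary functions. Let $K=\sup_{B_3}|u|$. The function $K(|z|^2-5)$ is at most $u$ on $B_2$ and at least $u$ near $\partial B_3$. Replace $u$ by $\max\{u,K(|z|^2-5)\}$ in $B_3$, and extend it by $K(|z|^2-5)$ outside. The new function, still called $u$, is unchanged on $B_2$. It is plurisubharmonic and locally Lipschitz on $\C^n$, and has quadratic growth. Set $u_0=u$ and, for $t>0$,
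\[
u_t(z)=\pi^{-n}\int_{\C^n}u(z+\sqrt t\,y)\,e^{-|y|^2}\,dy,
\qquad
w_t(z)=\frac1t\int_0^t u_s(z)\,ds.
\]
Then $u_t(z)$ is continuous in $(z,t)$ for $t\ge0$. For $t>0$ it is smooth and satisfies $\partial_tu_t=\Delta u_t$. The following properties are checked in Section \ref{aux}.

\begin{clm}\label{clm}
There are positive constants $N$ and $L$, depending only on the data in Theorem \ref{mthm}, such that the following hold on $\bar B_1$ whenever $0<s\le t\le1$.
\begin{itemize}
\item[(1)] The functions $u_s$ and $w_t$ are $\cC^2$ and plurisubharmonic. They lie between $u$ and $u_t$, and $\Delta w_t=(u_t-u)/t$.
\item[(2)] $u_t-u\le Nt^{(1+\beta)/2}$.
\item[(3)] $(\det Hv)^{1/n}\ge(1-Lt^{\alpha/2})f^{1/n}$ for $v=u_s$ and for $v=w_t$.
\end{itemize}
\end{clm}

We fix the constant $c=\big(50n(2^n+L)\big)^{-1}$.

\begin{lemma}[Key Lemma]\label{klm}
Let $m,t>0$ and $0<\delta\le1$ satisfy
\begin{equation}\label{small}
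t^{\alpha/2}\le c\,\delta^3,\qquad m^nt\le c\,\delta^6.
\end{equation}
If $u_t-u\le mt$ on a ball $\bar B_\delta(x)\subset\bar B_1$, then
\[
u_{t/2}(x)-u(x)\le(1+3\delta)\,m\,\frac t2.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{mthm}]
Let $\delta_k=2^{-k\alpha/6}\delta_0$, with $\delta_0$ chosen so that $\sum_{k\ge0}\delta_k=\frac12$. For $t_0\in(0,1]$ put $m_0=Nt_0^{(\beta-1)/2}$. Then $m_0^nt_0=N^nt_0^{1-n(1-\beta)/2}$, and the exponent is positive because $\beta>1-2/n$. So we can fix $t_0$, depending only on the data, with
\begin{equation}\label{start}
t_0^{\alpha/2}\le c\,\delta_0^3,\qquad (5m_0)^nt_0\le c\,\delta_0^6.
\end{equation}
Starting from $r_0=1$, define
\[
t_{k+1}=t_k/2,\qquad m_{k+1}=(1+3\delta_k)m_k,\qquad r_{k+1}=r_k-\delta_k.
\]
Then $r_k>\frac12$ and $m_k\le e^{3/2}m_0\le5m_0$. By \eqref{start}, every triple $(m_k,t_k,\delta_k)$ satisfies \eqref{small}. Hence
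\[
u_{t_k}-u\le m_kt_k\quad\text{on }\bar B_{r_k}
\]
for all $k$: the case $k=0$ is Claim \ref{clm}(2), and the inductive step is Lemma \ref{klm} at each $x\in\bar B_{r_{k+1}}$. By Claim \ref{clm}(1), $\Delta w_{t_k}\le5m_0$ on $B_{1/2}$. Since $w_{t_k}\to u$ uniformly there, $\Delta u\le5m_0$.
\end{proof}

\begin{proof}[Proof of the key lemma]
Write $B=B_\delta(x)$ and $w=w_t$. On $\bar B\times[0,t]$ consider
\[
\Phi(z,s)=(u_s-u)(z)+\delta\,(w-u)(z)-(1+\delta)ms-\frac{mt}{\delta^2}\,|z-x|^2.
\]
We show that $\Phi\le\delta mt$. As $w\ge u$, this inequality at $(x,t/2)$ gives the lemma.

Both $u_s-u$ and $w-u$ are at most $mt$ on $\bar B$. So $\Phi\le\delta mt$ when $s=0$ and when $z\in\partial B$. If the inequality fails somewhere, then $\Phi$ attains its maximum at a point $(\xi,s)$ with $\xi\in B$ and $0<s\le t$. Put $X=Hu_s(\xi)$ and $Y=Hw(\xi)$.

Maximality in the time variable gives $\partial_s\Phi(\xi,s)\ge0$. By the heat equation and Claim \ref{clm}(1),
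\begin{equation}\label{gap}
\tr X\ge(1+\delta)m,\qquad \tr Y\le m.
\end{equation}
Maximality in the space variable says that $u-\varphi$ has a local minimum at $\xi$, where
\[
\varphi=\frac1{1+\delta}\Big(u_s+\delta w-\frac{mt}{\delta^2}\,|z-x|^2\Big).
\]

By Claim \ref{clm}(3) and \eqref{small},
\begin{equation}\label{dets}
\min\{\det X,\det Y\}^{1/n}\ge(1-Lc\delta^3)f(\xi)^{1/n}\ge\tfrac12.
\end{equation}
In particular $X,Y>0$. The eigenvalues of $Y$ are at most $m$, so $Y\ge2^{-n}m^{1-n}I$. Using \eqref{small} again,
\[
\frac{mt}{\delta^2}\,I\le\frac{2^nm^nt}{\delta^2}\,Y\le2^nc\,\delta^3\,(X+\delta Y),
\qquad\text{so}\qquad
H\varphi(\xi)\ge(1-2^nc\,\delta^3)\,\frac{X+\delta Y}{1+\delta}>0.
\]
By \eqref{gap}, Proposition \ref{concave} applies to $X$ and $Y$. With \eqref{dets} and the choice of $c$, it gives
\[
\Big(\frac{\det H\varphi(\xi)}{f(\xi)}\Big)^{1/n}
\ge(1-2^nc\,\delta^3)(1-Lc\,\delta^3)\,e^{\delta^3/(24n)}
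\ge\Big(1-\frac{\delta^3}{50n}\Big)\Big(1+\frac{\delta^3}{24n}\Big)>1.
\]
This contradicts Proposition \ref{weak}(2).
\end{proof}

\section{Properties of the auxiliary functions}\label{aux}

\begin{proof}[Proof of Claim \ref{clm}]
(1) Averages of translates of $u$ are plurisubharmonic. In particular $\partial_su_s=\Delta u_s\ge0$, so $u_s$ increases with $s$, which gives the stated ordering. Since $|\nabla u|\le C(1+|z|)$ almost everywhere, putting one derivative on $u$ and one on the Gaussian gives $|\nabla^2u_s|\le Cs^{-1/2}$ locally uniformly. This bound is integrable in $s$. Hence $w_t\in\cC^2$, and
\[
\Delta w_t=\frac1t\int_0^t\partial_su_s\,ds=\frac{u_t-u}{t}.
\]

(2) For $z\in\bar B_1$ and $h\in\C^n$ we have
\[
|u(z+h)-u(z)-\langle\nabla u(z),h\rangle|\le C\big(|h|^{1+\beta}+|h|^2\big),
\]
by Taylor's formula if $|h|<1$ and by the quadratic growth of $u$ otherwise. Put $h=\sqrt t\,y$ and integrate against the Gaussian. The linear term integrates to zero.

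(3) Let $g=f^{1/n}$ in $B_2$ and $g=0$ elsewhere, and let $A$ be as in \eqref{amgm}. By Proposition \ref{weak}(1) and plurisubharmonicity, $\frac1n\tr(A\,Hu)\ge g$ as measures on $\C^n$. Put $L_0=\max\{1,[f]_{\cC^\alpha}\}$. Since $f\ge1$,
\[
g(z+h)\ge(1-L_0|h|^\alpha)\,g(z)\qquad(z\in\bar B_1,\ h\in\C^n);
\]
for $|h|\ge1$ the right side is nonpositive. Convolution with the Gaussian now gives
\[
\tfrac1n\tr(A\,Hu_s)\ge(1-Lt^{\alpha/2})\,g\quad\text{on }\bar B_1,
\qquad L=L_0\,\pi^{-n}\int_{\C^n}|y|^\alpha e^{-|y|^2}\,dy.
\]
Averaging in $s$ gives the same inequality for $w_t$. Take the infimum over $A$ and use \eqref{amgm}.
\end{proof}

\section{Some further discussion}

The H\"older continuity of $\nabla u$ served only to achieve \eqref{start}. The rest of the proof needs only a Lipschitz solution. Consequently the Laplacian of a Lipschitz solution is bounded in $B_{1/2}$ as soon as
\begin{equation}\label{crit}
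\liminf_{t\to0}\ t^{\frac1n-1}\sup_{\bar B_1}(u_t-u)=0.
\end{equation}
If $u$ is merely $\cC^1$, the proof of Claim \ref{clm}(2) and dominated convergence give $\sup_{\bar B_1}(u_t-u)=o(t^{1/2})$. For $n=2$ this implies \eqref{crit}. So in $\C^2$ every $\cC^1$ plurisubharmonic weak solution with $0<f\in\cC^\alpha$ is locally $\cC^{2,\alpha}$. The Lipschitz solution $(1+|z_1|^2)|z_2|$ from \cite{Bl} shows that $\cC^1$ cannot be weakened to Lipschitz.

\section{Appendix}

For completeness we derive the known Theorem \ref{thm1}, in the form stated, from standard elliptic theory. The reduction to a Bellman equation is due to Wang \cite{W}. All estimates below are interior ones.

Since $0\le\Delta u\le M$, we have $u\in W^{2,p}_{\rm loc}$ for every finite $p$. The complex Hessians of the mollifications of $u$ converge boundedly almost everywhere, so \eqref{CMA} holds almost everywhere. Thus the eigenvalues of $Hu$ lie in $[\lambda M^{1-n},M]$. Put $\Lambda=M^n/\lambda$. The infimum in \eqref{amgm} for $X=Hu$ is attained at $f^{1/n}(Hu)^{-1}$, so almost everywhere
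\[
\min\Big\{\tfrac1n\tr(A\,Hu):\ \det A=1,\ \Lambda^{-1}I\le A\le\Lambda I\Big\}=f^{1/n}.
\]
This is a concave, uniformly elliptic equation in the real Hessian. By Bony's maximum principle \cite{Bo}, its $W^{2,p}$ solutions with $p>2n$ are viscosity solutions. By the Evans-Krylov-Caffarelli theorem \cite[Theorems 6.6 and 8.1]{CC}, viscosity solutions of such an equation with $\cC^\alpha$ right side satisfy a $\cC^{2,\gamma}$ estimate for some $\gamma=\gamma(n,\alpha,\Lambda)\in(0,\alpha)$.

To reach the exponent $\alpha$, one may quote \cite{DZZ} or argue as follows. For small $h$, the function $v=u(\cdot+h)-u$ solves
\[
\tr(A_h\,Hv)=f(\cdot+h)-f,\qquad A_h=\int_0^1\adj(Hu+\tau Hv)\,d\tau.
\]
The coefficients are uniformly elliptic and bounded in $\cC^\gamma$. The right side has $\cC^\gamma$ norm at most $C|h|^{\alpha-\gamma}$, and $|v|\le C|h|$. The linear Schauder estimate gives $\|v\|_{\cC^{2,\gamma}}\le C|h|^{\alpha-\gamma}$, and hence
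\[
|\nabla^2u(z+2h)-2\nabla^2u(z+h)+\nabla^2u(z)|\le C|h|^\alpha.
\]
For $\alpha<1$, this bound on second differences of a bounded function is equivalent to a $\cC^\alpha$ bound \cite[Chapter V, \S4]{St}.

\begin{thebibliography}{99}

\bibitem{BT} E. Bedford and B. A. Taylor, \emph{The Dirichlet problem for a complex Monge-Amp\`ere equation}, Invent. Math. \textbf{37} (1976), 1--44.

\bibitem{Bl} Z. B\l ocki, \emph{On the regularity of the complex Monge-Amp\`ere operator}, Contemp. Math. \textbf{222} (1999), 181--189.

\bibitem{Bo} J.-M. Bony, \emph{Principe du maximum dans les espaces de Sobolev}, C. R. Acad. Sci. Paris S\'er. A \textbf{265} (1967), 333--336.

\bibitem{Caf} L. A. Caffarelli, \emph{Interior $W^{2,p}$ estimates for solutions of the Monge-Amp\`ere equation}, Ann. of Math. \textbf{131} (1990), 135--150.

\bibitem{CC} L. A. Caffarelli and X. Cabr\'e, \emph{Fully nonlinear elliptic equations}, Amer. Math. Soc. Colloq. Publ. 43, 1995.

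\bibitem{CKNS} L. Caffarelli, J. J. Kohn, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations II}, Comm. Pure Appl. Math. \textbf{38} (1985), 209--252.

\bibitem{De} J.-P. Demailly, \emph{Regularization of closed positive currents of type $(1,1)$ by the flow of a Chern connection}, Aspects Math. E26, Vieweg, 1994, 105--126.

\bibitem{DHH} J. Deng, J. Hu, L. Huang, J. Liu, L. Sheng and X. Zhang, \emph{An optimal interior $C^{2,\beta}$ estimate for the complex Monge-Amp\`ere equation}, arXiv:2611.41865.

\bibitem{DZZ} S. Dinew, X. Zhang and X. W. Zhang, \emph{The $\mathcal C^{2,\alpha}$ estimate of complex Monge-Amp\`ere equation}, Indiana Univ. Math. J. \textbf{60} (2011), 1713--1722.

\bibitem{HS} J. Hu and L. Sheng, \emph{Interior $C^2$ estimates and a Liouville theorem for the complex Monge-Amp\`ere equation under a quadratic lower bound}, arXiv:2610.28375.

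\bibitem{HLT} J.-Y. Hung, J. Liu and N. Trudinger, \emph{A new approach to interior estimates for fully nonlinear elliptic equations, II: Complex Monge-Amp\`ere equations}, arXiv:2612.40295.

\bibitem{Ki} C. O. Kiselman, \emph{The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. \textbf{49} (1978), 137--148.

\bibitem{LLZ} C. Li, J. Li and X. Zhang, \emph{A $\mathcal C^{2,\alpha}$ estimate of the complex Monge-Amp\`ere equation}, J. Funct. Anal. \textbf{275} (2018), 149--169; arXiv:1705.08634.

\bibitem{St} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton Univ. Press, 1970.

\bibitem{WWZ} J. Wang, W. Wang and B. Zhou, \emph{Interior regularity of $W^{2,p}$ solutions to the complex Monge-Amp\`ere equation}, arXiv:2612.33541.

\bibitem{W} Y. Wang, \emph{On the $C^{2,\alpha}$ regularity of the complex Monge-Amp\`ere equations}, Math. Res. Lett. \textbf{19} (2012), 939--946.

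\bibitem{Y} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation I}, Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

\end{thebibliography}

\end{document}
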